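\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage[a4paper]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rT}{\mathrm{T}}
\newcommand{\sT}{\mathrm{T}^\ast}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\del}{\partial}
\newcommand{\sgn}{\epsilon}
\newcommand{\prg}[1]{\langle #1\rangle}
\newcommand{\hook}{\mathbin{\lrcorner}}
\DeclareMathOperator{\Ker}{Ker}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{extension}{Extension Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A Formula for the Lefschetz Extension\\ of a Morse Function}
\author{Claude}
\date{Autonomous unpublished manuscript}
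\maketitle

Lefschetz pencils entered symplectic geometry with the work of S.~Donaldson
\cite{Do}, and their counterparts on Weinstein domains were obtained in
\cite{GP} by similar asymptotic methods. For cotangent bundles, E.~Giroux
\cite{Gi} found that Morse theory is enough. The purpose of this note is to give
a short proof of his theorem, in which the fibration is written down in one
formula.

\begin{extension}[for closed manifolds, Giroux] \label{t:closed}
Let $\varphi$ be a Morse function on a closed manifold $M$, with an adapted
gradient $\nu$ satisfying the Morse--Smale condition, and put $g(p,q) =
\prg{p,\nu(q)}$. There is a symplectic Lefschetz fibration $h = f+ig \colon
\sT M \to \C$ which equals $\varphi$ on the zero-section and whose real part $f$
is $1$--homogeneous near infinity. It is homotopically unique, and one can
arrange that $h(-p,q) = \overline{h(p,q)}$.
\end{extension}

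The terms used here have the following meaning:
\begin{itemize}
\item
$\nu$ is an adapted gradient if $\nu\cdot\varphi > 0$ off the critical set
$\Gamma$ of $\varphi$ and if each $a \in \Gamma$ has Morse coordinates in which
\[ \varphi = \varphi(a) + \sum \sgn_j q_j^2, \qquad
   \nu = 2\sum \sgn_j q_j \del_{q_j}, \qquad \sgn_j = \pm1; \]
\item
$f$ is $1$--homogeneous near infinity if $f(tp,q) = t f(p,q)$ for $t \ge 1$ and
$(p,q)$ outside some compact set;
\item
symplectic Lefschetz fibrations, and the sign of the symplectic form, are
specified in Section \ref{s:slf};
\item
homotopical uniqueness means that any two such fibrations are joined by a smooth
path of such fibrations.
\end{itemize}

The construction goes as follows. Let $\Phi_t$ be the lift to $\sT M$ of the
flow of $\nu$. What one needs is a function $f$ which increases along $\Phi_t$
and has the right shape near $\Gamma$ and near infinity. By the Morse--Smale
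condition, there is a time $T$ such that every covector is stretched by a factor
at least $3$ under $\Phi_T$ or under $\Phi_{-T}$. We then take, for $\xi =
(p,q)$,
\begin{equation} \label{e:f}
  f(\xi) = \chi\Bigl(\frac{|\xi|}{R}\Bigr)\, \varphi(q)
  + \frac{1}{\sinh^2 2T} \int_0^T
  \bigl(\psi(|\Phi_t\xi|) - \psi(|\Phi_{-t}\xi|)\bigr)\, \rd t,
\end{equation}
where $\chi$ is a cut-off function, $R$ is large, and $\psi$ is a convex
function which is quadratic near $0$ and affine near infinity. Convexity makes
$f$ increase along the flow, the quadratic part produces the complex Morse
model, and the affine part produces homogeneity.

The same formula yields the version for cobordisms in \cite{Gi}. By a cobordism
we mean a compact connected manifold $M$ with boundary $\del^-M \sqcup \del^+M$,
either part possibly empty. A Morse function on it is required to be regular
along $\del M$, and to equal its minimum on $\del^-M$ and its maximum on
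$\del^+M$. (If a boundary component lay at an intermediate level, parallel
transport along the zero-section would leave $M$.)

\begin{extension}[for cobordisms, Giroux] \label{t:compact}
Let $\varphi$ be a Morse function on a cobordism $M$, with an adapted gradient
$\nu$ satisfying the Morse--Smale condition, and put $B = \varphi(M) + i\R$.
Then $\varphi$ has an extension $h = f+ig \colon \sT M \to \C$, with $f$
$1$--homogeneous near infinity, such that $h$ is a symplectic Lefschetz
fibration over $B$ and $\sT M$ retracts onto $h^{-1}(B)$ along the orbits of
$\Phi_t$. Moreover, $f$ has positive derivative along these orbits off $\Gamma$
and $\pm(f-\varphi) \ge 0$ over $\del^\pm M$, and $h$ is homotopically unique
among the extensions with all these properties.
\end{extension}

A local modification of \eqref{e:f} also confirms an expectation stated in
\cite{Gi}:

\begin{extension}[for arbitrary gradients] \label{t:any}
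The existence and equivariance assertions of Theorem \textup{\ref{t:closed}}
hold whenever $\nu$ is the gradient of $\varphi$ for a Riemannian metric and
satisfies the Morse--Smale condition.
\end{extension}

\subsection*{Credits and methods}

Lefschetz fibrations modeled on Morse functions or handle decompositions were
built by J.~Johns \cite{Jo} and S.~Lee \cite{Le} before \cite{Gi}. Giroux's
construction has since been reviewed and applied in \cite{ABC}. We take from
\cite{Gi} the imaginary part $g$, the local model, and the reduction to a
Lyapunov function, which we prove anew as Proposition \ref{p:criterion}. The
difference lies in how this function is found. Giroux describes the invariant
manifolds of the contact flow induced on the sphere cotangent bundle, reorders a
Morse--Bott function there by means of handle decompositions, imposes a
differential inequality on the result, and interpolates with a complexification
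of $\varphi$ defined near the zero-section. Here Lemma \ref{l:stretch} and
formula \eqref{e:f} replace all of these steps.

Both ingredients come from hyperbolic dynamics. Reading transversality as the
absence of bounded cotangent orbits, and deducing uniform stretching from that
absence, are ideas found in the work of R.~Ma\~n\'e \cite{Ma1,Ma2}. Summing
squared norms along a finite piece of orbit is J.~Lewowicz's way of producing
quadratic Lyapunov forms \cite{Lw}. Homogeneous functions increasing along a
Hamiltonian flow are also known in microlocal analysis as escape functions; see
\cite{FS,CdV}, and \cite{DR,RR} for Morse--Smale flows, where they are derived
from an attractor--repeller pair in the sphere bundle. What we add is that a
suitable convex function in place of Lewowicz's square gives at once the exact
behavior required at infinity and at the critical points. No result of these
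papers is used below.

\section{Lefschetz fibrations and conventions} \label{s:slf}

All functions are smooth, $M$ is identified with the zero-section, and $M$ is
closed until Section \ref{s:cob}. We equip $\sT M$ with
\[ \lambda = -\sum p_j\, \rd q_j, \qquad
   \omega = \rd\lambda = \sum \rd q_j \wedge \rd p_j \]
(see Remark \ref{r:sign} for the sign). The Liouville field, defined by $Z \hook
\omega = \lambda$, is $Z = \sum p_j \del_{p_j}$. We fix a metric on $M$ which is
Euclidean in Morse coordinates near $\Gamma$, and write $r(\xi) = |\xi|$ for the
norm of a covector. The definition below is that of \cite{Gi}.

\begin{definition}[symplectic Lefschetz fibrations] \label{d:slf}
We require three things of a map $h \colon \sT M \to \C$:
\begin{enumerate}
\item[1)]
Each critical point has \emph{complex Morse type}: in some complex coordinates
centered there, $h = h(0) + \sum z_j^2$ and $\omega$ is a positive $(1,1)$--form
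at the origin.
\item[2)]
Off the critical points, $\Ker \rd h$ is symplectic, and its symplectic
orthogonal is a complete connection: the horizontal lift of a path can be
continued unless it runs into a critical point.
\item[3)]
There is an exhaustion by Liouville domains $W_k$ such that each fiber $F_w =
h^{-1}(w)$ meets $\del W_k$, for all large $k$, transversely and in a positive
contact submanifold. Also, the Liouville field of $\lambda|_{F_w}$ is complete.
\end{enumerate}
\end{definition}

\section{Stretching of covectors} \label{s:stretch}

Let $\phi_t$ be the flow of $\nu$. Its lift $\Phi_t$ is linear on the fibers and
is characterized by $\prg{\Phi_t\xi, \rd\phi_t(v)} = \prg{\xi,v}$. The generator
$X$ of $\Phi_t$ satisfies $X \hook \omega = \rd g$, equals $\nu$ along $M$, and
vanishes exactly on $\Gamma$. The function $X \cdot \log r$ is invariant under
dilations, so it is bounded in absolute value by some $K$, and
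\begin{equation} \label{e:K}
  e^{-K|t|}\, |\xi| \le |\Phi_t\xi| \le e^{K|t|}\, |\xi| .
\end{equation}
The Morse--Smale condition is used only in the next lemma.

\begin{lemma}[uniform stretching] \label{l:stretch}
There exists $T>0$ such that
\[ \max\bigl(|\Phi_T\xi|, |\Phi_{-T}\xi|\bigr) \ge 3\,|\xi|
   \quad \text{for all $\xi \in \sT M$.} \]
\end{lemma}

\begin{proof}
Suppose that $\xi \in \sT_qM$ has a bounded orbit. The stable and unstable
manifolds through $q$ are transverse, so any $v \in \rT_qM$ splits as $v_+ +
v_-$ with $\rd\phi_t(v_\pm) \to 0$ as $t \to \pm\infty$. The number
$\prg{\xi,v_\pm} = \prg{\Phi_t\xi, \rd\phi_t(v_\pm)}$ is then zero. Hence $\xi =
0$.

Thus the open sets $\{|\Phi_t\xi| > 2\}$, $t \in \R$, cover the unit cotangent
bundle. By compactness and linearity, there is a $\tau>0$ such that
\begin{equation} \label{e:double}
  \text{every $\xi \ne 0$ satisfies $|\Phi_t\xi| > 2\,|\xi|$ for some
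  $t \in [-\tau,\tau]$.}
\end{equation}
Take $T = m\tau$, where $m$ is an integer with $2^m \ge 3e^{K\tau}$. Given $\xi
\ne 0$, let $t_0$ maximize $|\Phi_t\xi|$ on $[-T,T]$. Applying \eqref{e:double}
$m$ times, we get $|\Phi_{t_0}\xi| \ge 2^m|\xi|$. Applying it to
$\Phi_{t_0}\xi$, we see that $t_0$ lies within $\tau$ of an endpoint of
$[-T,T]$. By \eqref{e:K}, the norm at that endpoint is at least $e^{-K\tau} 2^m
|\xi| \ge 3|\xi|$.
\end{proof}

\section{From Lyapunov functions to fibrations} \label{s:criterion}

We call $f \colon \sT M \to \R$ \emph{admissible} if
\begin{enumerate}
\item[(a)] $f|_M = \varphi$, and $f$ is $1$--homogeneous near infinity;
\item[(b)] $X \cdot f > 0$ off $\Gamma$;
\item[(c)] $f+ig$ has complex Morse type at each point of $\Gamma$.
\end{enumerate}
Let $J$ be the complex structure of a chart given by (c). Then $\rd f = \rd g
\circ J$, and $|X|$ is comparable to $|z|$. So, near the origin and for some
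$c>0$,
\begin{equation} \label{e:loc}
  X \cdot f = \omega(X,JX) \ge c\,|z|^2 .
\end{equation}

\begin{proposition}[Giroux's criterion] \label{p:criterion}
If $f$ satisfies \textup{(a)}, then $h = f+ig$ is a symplectic Lefschetz
fibration if and only if $f$ is admissible.
\end{proposition}

\begin{proof}
Put $\mu = X \cdot f$ and define $Y$ by $Y \hook \omega = -\rd f$. Then $\Ker
\rd h$ is the symplectic orthogonal of the span of $X$ and $Y$, and
\[ \omega(X,Y) = \mu, \qquad \rd h(X) = \mu, \qquad \rd h(Y) = i\mu . \]

Let $f$ be admissible. Off $\Gamma$, these identities show that $h$ is a
submersion with symplectic fibers, and that the horizontal lift of a vector $w =
u+iv \in \C$ is $H(w) = (uX+vY)/\mu$. With (c), this gives axiom 1. Near
infinity, the functions $X \cdot r$, $Y \cdot r$ and $\mu>0$ are all
$1$--homogeneous; near $\Gamma$, we have \eqref{e:loc} and $X, Y = O(|z|)$.
Hence, for some constant $C$,
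\begin{equation} \label{e:H}
  |H(w) \cdot r| \le C|w| \ \text{ near infinity,} \qquad
  |H(w)| \le C|w|/|z| \ \text{ near $\Gamma$.}
\end{equation}
By the first bound, $r$ stays bounded along the lift of a path of finite length.
This proves axiom 2.

The Liouville field of the fibers is the vertical part of $Z$, namely $\eta = Z
- H(\rd h(Z))$. Near infinity $\rd h(Z) = h$, so $|\eta \cdot r - r| \le C|w|$
on $F_w$, and therefore
\[ 0 < \eta \cdot r < 2r \quad \text{on $F_w$, for $r$ large.} \]
Take $W_k = \{r \le k\}$. By the left inequality, for large $k$ the fiber $F_w$
is transverse to $\del W_k$ and $\eta$ points out of $F_w \cap W_k$, which means
that $F_w \cap \del W_k$ is a positive contact submanifold. The two inequalities
also prevent orbits of $\eta$ from reaching infinity in finite time. Nor can
they reach $\Gamma$ in finite time, since there $\rd h(Z) = O(|z|^2)$ and so
$\eta = O(|z|)$ by \eqref{e:H}. This proves axiom 3.

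Conversely, let $h$ be a symplectic Lefschetz fibration. Since $\rd g$ vanishes
exactly on $\Gamma$, axiom 1 shows that $\Gamma$ is the critical set of $h$ and
that (c) holds. By axiom 2, $\mu \ne 0$ off $\Gamma$. As $\mu = \nu \cdot
\varphi > 0$ on $M - \Gamma$, which meets every component of $\sT M - \Gamma$,
we get (b).
\end{proof}

\begin{remark}[on the sign of $\lambda$] \label{r:sign}
The Liouville form printed in \cite{Gi} is $+\sum p_j \rd q_j$. With that sign,
\eqref{e:loc} would force $X \cdot f \le 0$ near $\Gamma$, which is impossible
if $f|_M = \varphi$. So one must change the sign either of $\lambda$, as we do,
or of $g$. The two choices are exchanged by $(p,q) \mapsto (-p,q)$. Near
$\Gamma$, our map $h$ is exactly the one constructed in \cite{Gi}.
\end{remark}

\section{Construction of the real part} \label{s:formula}

Choose $\chi \colon [0,\infty) \to [0,1]$ equal to $1$ on $[0,1]$ and to $0$ on
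$[2,\infty)$, and define $\psi$ by
\[ \psi'' = 2\chi, \qquad \psi(0) = \psi'(0) = 0 . \]
Then $\psi$ is convex, increasing and unbounded, equals $r^2$ for $r \le 1$, and
is affine for $r \ge 2$. In particular $\psi(|\xi|)$ is smooth on $\sT M$, and
$\psi(3r) \ge 3\psi(r)$.

\begin{proposition}[the extension formula] \label{p:formula}
For $T$ as in Lemma \textup{\ref{l:stretch}} and $R$ large, the function $f$
defined by \eqref{e:f} is admissible and even in $p$.
\end{proposition}

\begin{proof}
Write $f = \chi(r/R)\,\varphi + E/\kappa$, where $E$ is the integral in
\eqref{e:f} and $\kappa = \sinh^2 2T$. Since $\Phi_t$ is linear on the fibers,
$f$ is even and $f|_M = \varphi$.

(a) If $|\xi| \ge 2e^{KT}$, then $\psi$ is evaluated only where it is affine, by
\eqref{e:K}. The constant terms cancel in the difference, so $E$ is
$1$--homogeneous there, and $f = E/\kappa$ for $r \ge 2R$.

(b) By the fundamental theorem of calculus and Lemma \ref{l:stretch},
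\[ (X \cdot E)(\xi) = \psi(|\Phi_T\xi|) + \psi(|\Phi_{-T}\xi|) - 2\psi(|\xi|)
   \ge \psi(3|\xi|) - 2\psi(|\xi|) \ge \psi(|\xi|). \]
For $r \le R$, it follows that
\begin{equation} \label{e:Xf}
  X \cdot f \ge \nu \cdot \varphi + \psi(r)/\kappa,
\end{equation}
which is positive off $\Gamma$. For $r \ge R$, we have $X \cdot f \ge
\psi(R)/\kappa - C$, where
\[ C = \max |\nu \cdot \varphi| + K \max|\varphi| \max_s |s\chi'(s)| \]
bounds $|X \cdot (\chi(r/R)\,\varphi)|$. As $C$ does not depend on $R$, it is
enough to take $\psi(R) > \kappa C$.

(c) In Morse coordinates at $a \in \Gamma$, the flow $\Phi_t$ multiplies $p_j$
by $e^{-2\sgn_j t}$. For $\xi$ close enough to $a$ and $|t| \le T$, the point
$\Phi_t\xi$ stays in the chart and has norm at most $1$, so
\[ E = \sum p_j^2 \int_0^T \bigl(e^{-4\sgn_j t} - e^{4\sgn_j t}\bigr)\, \rd t
     = -\kappa \sum \sgn_j p_j^2 . \]
Since $g = 2\sum \sgn_j p_j q_j$, we obtain
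\begin{equation} \label{e:model}
  f+ig = \varphi(a) + \sum z_j^2, \qquad z_j = \sqrt{\sgn_j}\, (q_j + ip_j),
\end{equation}
and $\omega$ is the standard K\"ahler form in the coordinates $z_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:closed}: existence and equivariance]
By Propositions \ref{p:criterion} and \ref{p:formula}, $h = f+ig$ is a
symplectic Lefschetz fibration of the required form. It is equivariant because
$f$ is even in $p$ and $g$ is odd.
\end{proof}

\section{Changing the germs at the critical points} \label{s:germs}

Admissible functions with a given germ along $\Gamma$ form a convex set, so
uniqueness is immediate once the model \eqref{e:model} is prescribed. To compare
fibrations with different germs, we use a standard logarithmic cut-off. In this
section, $|z|$ is the Euclidean norm of $(p,q)$ in a cotangent chart centered at
$a \in \Gamma$. A \emph{model} is a function $k$, defined near $\Gamma$, which
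equals $\varphi$ on $M$ and satisfies (c).

\begin{lemma}[inserting a model] \label{l:glue}
Let $k_s$, $s \in [0,1]$, be a smooth family of models, and $f_s$ a smooth
family of functions satisfying \textup{(a)} and \textup{(b)}. Assume that $f_s -
\varphi(a) = O(|z|^2)$ and $X \cdot f_s \ge c|z|^2$ near each $a \in \Gamma$,
with $c>0$. Then there is a function $\beta$, even in $p$ and supported
arbitrarily near $\Gamma$, such that every $f_s + \beta\,(k_s - f_s)$ is
admissible.
\end{lemma}

\begin{proof}
By \eqref{e:loc}, each $X \cdot k_s$ has a nondegenerate minimum $0$ at $a$. So,
after decreasing $c$, we have $X \cdot k_s \ge c|z|^2$ on a neighborhood of $a$
independent of $s$. Put $\beta = \chi(4|z|^\delta)$ near each $a$. This function
equals $1$ near $a$, and its support shrinks to $a$ as $\delta \to 0$. Since $X
\cdot \log|z|$ is bounded, $X \cdot \beta = O(\delta)$. Hence, on the support of
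$\beta$,
\begin{align*}
  X \cdot \bigl(f_s + \beta\,(k_s-f_s)\bigr)
  &= (1-\beta)\, X \cdot f_s + \beta\, X \cdot k_s + (k_s-f_s)\, X \cdot \beta\\
  &\ge \bigl(c - O(\delta)\bigr)\, |z|^2 .
\end{align*}
This gives (b) for small $\delta$, and (a) and (c) are clear.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:closed}: uniqueness]
By Proposition \ref{p:criterion}, we have to connect two admissible functions
$f_0$ and $f_1$. If their germs along $\Gamma$ are joined by a path of models
$k_s$, then Lemma \ref{l:glue}, applied to $f_s = (1-s)f_0 + sf_1$, gives the
desired path. So it suffices to connect any model $k$ to the standard one.

Assume that $\varphi(a) = 0$ and use the coordinates $z = x+iy$ of
\eqref{e:model}, in which $g = 2\,x \cdot y$. Group them according to $\sgn_j =
+1$ or $-1$, so that $M = \{y'=0,\ x''=0\}$ and $\varphi = |x'|^2 - |y''|^2$.
Since $g$ and $\varphi$ are quadratic, the functions $s^{-2}k(sz)$ are models:
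rescale the chart of axiom 1 in the same way. As $s \to 0$, they connect $k$
smoothly to its quadratic part.

We may thus assume that $k+ig$ is a complex quadratic form for some linear
complex structure $J$ compatible with $\omega$. Then $J$ preserves $\omega$ and
reverses $g$, so it reverses $X = 2\sum (x_j\del_{x_j} - y_j\del_{y_j})$ and
exchanges $\{y=0\}$ with $\{x=0\}$. Hence $J(x,y) = (-A^{-1}y, Ax)$ with $A$
symmetric and positive definite, and $\rd k = \rd g \circ J$ gives
\[ k = x \cdot Ax - y \cdot A^{-1}y . \]
Conversely, for any such $A$, the symplectic coordinates $A^{1/2}x + iA^{-1/2}y$
show that this $k$ satisfies (c). The condition $k|_M = \varphi$ says that the
upper left block of $A$ and the lower right block of $A^{-1}$ are identity
matrices, that is,
\[ A = \begin{pmatrix} I & S \\ S^\top & I + S^\top S \end{pmatrix} \]
with $S$ arbitrary. Shrinking $S$ to $0$ leads to the standard model.
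\end{proof}

\begin{proof}[Proof of Theorem \ref{t:any}]
The zeros of $\nu$ are hyperbolic, so Lemma \ref{l:stretch} and Proposition
\ref{p:criterion} hold with the same proofs, and so do parts (a) and (b) of
Proposition \ref{p:formula}. By \eqref{e:Xf}, the even function $f$ of
\eqref{e:f} satisfies the hypotheses of Lemma \ref{l:glue}. It remains to find
an even model.

Take coordinates in which $\varphi = \varphi(a) + \sum \sgn_j q_j^2$. Let $G(q)$
be the matrix of the metric defining $\nu$, and put $v = G(q)^{-1}p$. Then $g =
\rd\varphi(v) = 2\sum \sgn_j q_j v_j$, so the even function $k = \varphi - \sum
\sgn_j v_j^2$ satisfies
\[ k+ig = \varphi(a) + \sum \sgn_j (q_j+iv_j)^2 . \]
At the origin, $\omega = \sum G_{jl}(0)\, \rd q_j \wedge \rd v_l$ is a positive
$(1,1)$--form in the coordinates $q_j+iv_j$. Thus $k$ is a model.
\end{proof}

\section{The case of cobordisms} \label{s:cob}

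\begin{proof}[Proof of Theorem \ref{t:compact}]
Near $\del^\pm M$, use the flow to write $\nu = \del_\sigma$ with $\sigma = 0$
on the boundary, and attach the ends $\del^\pm M \times \{\pm\sigma \ge 0\}$. On
these ends and on small collars of $\del^\pm M$, take the metric to be $e^{\mp
2\sigma}$ times a $\sigma$--invariant one, so that $X \cdot r = \pm r$ there.

Lemma \ref{l:stretch} holds on the enlarged manifold. Indeed, \eqref{e:K}
persists; the orbit of a nonzero covector is unbounded if it enters an end, and
is treated as before otherwise; and \eqref{e:double} holds over the ends with $t
= \pm1$. So \eqref{e:f} defines an admissible function $f_0$ on $\sT M$.

Let $b \colon M \to \R$ be supported in the collars, with $\nu \cdot b \ge 0$
and $b = \pm1$ on $\del^\pm M$. Let $\theta(r)$ be nondecreasing, equal to $r^2$
near $0$ and to $r$ near infinity. Then
\[ X \cdot \bigl(b\,\theta(r)\bigr)
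   = (\nu \cdot b)\,\theta(r) + |b|\, r\theta'(r) \ge 0, \]
so $f = f_0 + L\,b\,\theta(r)$ is admissible for every $L \ge 0$. Since $f_0 -
\varphi$ is $O(r^2)$ near $M$ and $O(r)$ near infinity, we can take $L$ so large
that $|f_0 - \varphi| \le L\theta(r)$. Writing $\varphi(M) = [u_-,u_+]$, we then
have $f \ge u_+$ over $\del^+M$ and $f \le u_-$ over $\del^-M$.

The field $X$ points outward over $\del^+M$ and inward over $\del^-M$, and $X
\cdot f > 0$ there. So any smooth extension of $f$ takes its values outside
$[u_-,u_+]$ just beyond the boundary. Consequently the fibers over $B$ have no
boundary, and neither the orbits of $\eta$ in these fibers nor the lifts of
paths in $B$ can leave $\sT M$. The proof of Proposition \ref{p:criterion} now
applies over $B$.

To retract $\{f \ge u_+\}$ onto $\{f = u_+\}$, lift the segment from $h(\xi)$ to
$u_+ + ig(\xi)$, starting at $\xi$. The lift follows $-X/\mu$. It cannot exit
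over $\del^+M$, where $-X$ points inward; it cannot reach $\del^-M$, where $f
\le u_-$; and it stays bounded by \eqref{e:H}. It can meet $\Gamma$ only at its
endpoint, and the retraction is continuous there too, because \eqref{e:H} makes
$|z|^2$ a uniformly Lipschitz function of $f$ along the lifts. The set $\{f \le
u_-\}$ is treated symmetrically.

Finally, the homotopies of Section \ref{s:germs} are linear away from $\Gamma$,
so they preserve the boundary inequalities. This proves uniqueness.
\end{proof}

\begin{thebibliography}{ABC}

\bibitem[ABC]{ABC}
G.~Ambrosioni, P.~Biran and O.~Cornea, \emph{Approximability for Lagrangian
submanifolds}, arXiv:2601.12506.

\bibitem[CdV]{CdV}
Y.~Colin de Verdi\`ere, \emph{Spectral theory of pseudo-differential operators
of degree $0$ and application to forced linear waves}, arXiv:1804.03367.

\bibitem[DR]{DR}
N.~V.~Dang and G.~Rivi\`ere, \emph{Spectral analysis of Morse--Smale gradient
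flows}, arXiv:1605.05516.

\bibitem[Do]{Do}
S.~K.~Donaldson, \emph{Lefschetz pencils on symplectic manifolds},
J.~Differential Geom. 53 (1999), 205--236.

\bibitem[FS]{FS}
F.~Faure and J.~Sj\"ostrand, \emph{Upper bound on the density of Ruelle
resonances for Anosov flows}, arXiv:1003.0513.

\bibitem[Gi]{Gi}
E.~Giroux, \emph{From Morse functions to Lefschetz fibrations on cotangent
bundles}, arXiv:2510.10669.

\bibitem[GP]{GP}
E.~Giroux and J.~Pardon, \emph{Existence of Lefschetz fibrations on Stein and
Weinstein domains}, Geom. Topol. 21 (2017), 963--997.

\bibitem[Jo]{Jo}
J.~Johns, \emph{The Picard--Lefschetz theory of complexified Morse functions},
arXiv:0906.1218.

\bibitem[Le]{Le}
S.~Lee, \emph{Lefschetz fibrations on cotangent bundles and some plumbings},
preprint.

\bibitem[Lw]{Lw}
J.~Lewowicz, \emph{Lyapunov functions and topological stability},
J.~Differential Equations 38 (1980), 192--209.

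\bibitem[Ma1]{Ma1}
R.~Ma\~n\'e, \emph{Characterizations of AS diffeomorphisms}, in Geometry and
Topology, Lecture Notes in Math. 597, Springer, 1977.

\bibitem[Ma2]{Ma2}
R.~Ma\~n\'e, \emph{Quasi-Anosov diffeomorphisms and hyperbolic manifolds},
Trans. Amer. Math. Soc. 229 (1977), 351--370.

\bibitem[RR]{RR}
G.~Rivi\`ere and M.~T.~Rotolo, \emph{Sobolev instability for perturbations of
periodic transport equations}, arXiv:2510.17350.

\end{thebibliography}

\end{document}
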